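\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Ga}{\Gamma_0^1}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\triv}[1]{\underline{#1}}

\begin{document}

\title[A short proof of the Serre-Swan theorem]{A short proof of the Serre-Swan
theorem for bundles of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47L25, 53C20; 47L30, 46L08}
\keywords{Serre-Swan theorem, Hilbert bundles, bounded geometry, connections,
operator $*$-modules.}

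\begin{abstract}
A theorem of Kaad identifies the Hilbert bundles of bounded geometry over a
manifold of bounded geometry with the operator $*$-modules over the
$C^1$-functions vanishing at infinity.

We give a short and self-contained proof. The idea is to differentiate, at each
point, in the trivialization centered at that point. This produces a metric
connection which is in general discontinuous, but which defines the operator
space structure on sections without any auxiliary choice. Complete boundedness
then reduces to the Leibniz rule, and fullness of the section functor to a
computation at a single point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a compact space, passing to sections turns vector bundles into finitely
generated projective modules, and nothing is lost on the way. Swan's proof of
this fact has three parts: module maps come from bundle maps, every bundle is a
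summand in a trivial bundle, and the image of an idempotent is a bundle. See
\cite{Swa}.

In \cite{Kaa}, J.~Kaad found a counterpart for Hilbert bundles over a
non-compact Riemannian manifold $M$. The ring is now $C_0^1(M)$, the
$C^1$-functions which vanish at infinity together with their derivative. The
projective modules are replaced by the operator $*$-modules of \cite{KaLe},
which arise in the study of the unbounded Kasparov product. On the geometric
side, the manifold has $C^0$-bounded geometry in the sense of \cite{CGT}. The
bundles are trivialized over all balls of a fixed radius, and the derivatives of
their transition maps obey a uniform bound. Writing $\Ga$ for the
$C^1$-sections vanishing at infinity, the result reads as follows.

\begin{thm}[Kaad]\label{t:main}
Suppose that $M$ has bounded geometry. Then $\Ga$ is an equivalence from the
category of Hilbert bundles of bounded geometry over $M$ to the category of
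operator $*$-modules over $C^1_0(M)$.
\end{thm}

The proof in \cite{Kaa}, which is the only one known to us, is much longer than
Swan's. The main reason is that the matrix norms on sections are \emph{defined}
by an embedding into the standard module, built from a partition of unity. Each
property of the functor must then be carried through this embedding.
Functoriality and essential surjectivity each need an estimate for a new infinite
matrix of operators, and fullness needs a division by the functions in the
partition. The argument also rests on a description of the morphisms of the
standard module, obtained from the completeness of $M$ and an approximate unit
with small derivatives. This suggests a question:
\vspace{5pt}

\emph{Can the norm of a section be read off from the bundle itself, one point at
a time?}
\vspace{5pt}

A metric connection would do this, and the bundle already carries one, provided
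that we give up continuity. Indeed, there is a trivialization $\psi_z$ centered
at \emph{every} point $z$. To differentiate at $z$, use $\psi_z$. The resulting
derivative $\nabla$ need not even be measurable in $z$, but this is harmless since
only suprema are taken. It gives a pointwise size $|\cdot|_1$ for functions,
sections, matrices of sections and bundle maps alike, with
\[
|\beta\alpha|_1\le 2\,|\beta|_1\,|\alpha|_1
\qquad\text{and}\qquad |\alpha^*|_1=|\alpha|_1 .
\]
These two relations account for the complete boundedness of the module action,
the hermitian form and all induced maps. Conversely, a module map is recognized
as a bundle morphism by applying it to sections with $\nabla s=0$ at a given
point. This works for all bundles at once, before they are embedded anywhere. A
partition of unity is used only once, and no approximate unit is needed. In the
construction of image bundles, a binomial series takes the place of the
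holomorphic functional calculus and the resolvent integrals of \cite{Kaa}.

We take the definitions from \cite{Kaa} but use none of its results. Several
ingredients are nevertheless borrowed. The three-part outline is Swan's, and the
formula for the embedding in Section~\ref{s:stab} is Kaad's. The partition of
unity is the usual one in bounded geometry, see \cite[Appendix A1.1]{Shu}, and
Proposition~\ref{p:standard} is a version of \cite[Proposition 3.6]{KaLe}. Matrix
norms defined by a given hermitian connection, in the ordinary sense, appear in
the work of Blecher, Kaad and Mesland, \cite{BKM}. The symmetry exchanging two
nearby projections is due to Avron, Seiler and Simon, \cite{ASS}, and is a variant
of the intertwiner of Sz.-Nagy and Kato, see \cite[Chapter I]{Kat} and \cite{Sim}.
For finite rank bundles with bounds on derivatives of all orders, a related
correspondence with idempotent matrices was obtained by Engel, \cite{Eng}.
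\vspace{5pt}

The plan of the paper is the following.

Section~\ref{s:geom} contains the geometric definitions and introduces the
connection $\nabla$.

In Section~\ref{s:mod} the sections of a bundle are made into a hermitian
operator module, and $\Ga$ is shown to be fully faithful.

Section~\ref{s:stab} embeds each bundle in a trivial one, and
Section~\ref{s:image} constructs the image of a projection.

Theorem~\ref{t:main} is deduced in Section~\ref{s:final}.

\section{Bounded geometry}\label{s:geom}

\subsection{Manifolds}
In the whole paper, $M$ is a connected, second countable, smooth Riemannian
manifold of dimension $N$, with distance $d_M$. Tangent vectors are real. For
$r>0$ below the injectivity radius, put $U_{x,r}:=\exp_x(B_r(0))$. By the Gauss
lemma, $U_{x,r}$ is the open metric ball of radius $r$ around $x$, and
$d_M(x,\exp_x v)=|v|$ for $|v|<r$. See \cite[Chapter 6]{Lee}.

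\begin{dfn}\label{d:geom}
A number $r>0$ below the injectivity radius is \emph{admissible} when the
derivatives of the maps $\exp_x:B_r(0)\to U_{x,r}$ and of their inverses are
bounded by a constant $C$ independent of $x\in M$. The manifold has \emph{bounded
geometry} when an admissible number exists.
\end{dfn}

We assume from now on that $M$ has bounded geometry. Notice that every positive
number below an admissible one is admissible.

\begin{dfn}\label{d:part}
A \emph{bounded partition} of radius $r$ is a countable family $\{f_i\}_{i\in I}$
of smooth compactly supported functions $M\to[0,1]$, with points $x_i\in M$, such
that
\begin{enumerate}
\item $\sum_i f_i^2=1$ and $\operatorname{supp}f_i\subseteq U_{x_i,r}$.
\item The derivatives $df_i$ are bounded, uniformly in $i$.
\item For some $K$, every point has a neighborhood meeting at most $K$ of the
supports.
\end{enumerate}
\end{dfn}

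\begin{lemma}\label{l:bump}
Let $r$ be admissible.
\begin{enumerate}
\item There are a constant $B$ and smooth functions $b_x:M\to[0,1]$, $x\in M$,
with compact support in $U_{x,r}$, such that $b_x=1$ near $x$ and $|db_x|\le B$.
\item There is a bounded partition of radius $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a smooth $b:[0,\infty)\to[0,1]$ which is $1$ on $[0,r/3]$ and $0$ on
$[2r/3,\infty)$. Then (1) holds for $b_x:=b(d_M(x,\cdot))$ and $B:=\sup|b'|$.

Let $\{x_i\}_{i\in I}$ be a maximal subset of $M$ with mutual distances at least
$r/3$. It is countable, and maximality gives $h:=\sum_i b_{x_i}^2\ge1$. Let
$z\in M$. Since $\exp_z$ is $C$-Lipschitz on $B_r(0)$, the points $x_i$ lying in
$U_{z,r}$ correspond to points of $B_r(0)$ with mutual distances at least
$r/(3C)$. Comparing Euclidean volumes, there are at most $K:=(6C+1)^N$ of them.
Only for these $i$ can the support of $b_{x_i}$ meet $U_{z,r/3}$. Hence $h$ is
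smooth with $|dh|\le 2KB$, and the functions $f_i:=b_{x_i}h^{-1/2}$ form a
bounded partition with $|df_i|\le (K+1)B$.
\end{proof}

\subsection{Hilbert bundles}
Hilbert spaces are complex and separable, with inner products linear in the
second variable. Let $U\subseteq M$ be open. A map $a:U\to\sL(H,G)$ into the
bounded operators is \emph{strongly $C^1$} when $a(\cdot)\xi$ is $C^1$ for every
$\xi\in H$. It is \emph{$*$-strongly $C^1$} when $a^*$ is strongly $C^1$ as well,
and then $\partial_v(a^*)=(\partial_va)^*$ for all tangent vectors $v$.

By the Banach-Steinhaus theorem, the strong derivatives $\partial_va$ are bounded
operators, and $a$ and its partial derivatives in a chart are locally bounded in
norm. It follows that $(z,\xi)\mapsto a(z)\xi$ is continuous. The usual argument
with difference quotients also shows that products of strongly $C^1$ maps are
strongly $C^1$ and obey the product rule. Put
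\[
|da|(z):=\sup\{\|\partial_va\| : v\in T_zM,\ |v|\le1\}.
\]
In \cite{Kaa} the derivative is measured as an operator
$da(z):H\to G\otimes T_z^*M$. Its norm is
$\|da(z)\|=\|\sum_j(\partial_{e_j}a)^*\partial_{e_j}a\|^{1/2}$ for any
orthonormal basis $\{e_j\}$ of $T_zM$, so that
\begin{equation}\label{eq:conv}
|da|(z)\le\|da(z)\|\le\sqrt N\,|da|(z).
\end{equation}
The definitions below are therefore the same under either convention.

\begin{dfn}\label{d:bundle}
The data of a \emph{Hilbert bundle of bounded geometry} are an admissible radius
$r$, a Hilbert space $H$, a Hausdorff space $\sH$ with a continuous surjection
$\pi:\sH\to M$, and fiber preserving homeomorphisms
$\psi_x:\pi^{-1}(U_x)\to U_x\times H$ for all $x\in M$, where $U_x:=U_{x,r}$. The
transition maps $\tau_{x,y}:=\psi_x\psi_y^{-1}:U_x\cap U_y\to\sL(H)$ are required
to be unitary valued and strongly $C^1$, with
\[
C_\sH:=\sup_{x,y,z}|d\tau_{x,y}|(z)<\infty .
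\]
\end{dfn}

From here on, \emph{bundle} means Hilbert bundle of bounded geometry. Each fiber
$\sH_z$ is a Hilbert space in such a way that the maps $\psi_x(z):\sH_z\to H$ are
unitary. The transition maps are $*$-strongly $C^1$ because
$\tau_{x,y}^*=\tau_{y,x}$. We write $\triv H$ for the bundle $M\times H$ with all
$\psi_x$ equal to the identity, and $\sH^n$ for the $n$-fold direct sum of $\sH$,
trivialized by the maps $\psi_x^{\oplus n}$.

Let $\sG$ be a second bundle, possibly of another radius, with trivializations
$\rho_y$ and transition maps $\sigma_{x,y}$.

\begin{dfn}\label{d:mor}
A \emph{field} $\alpha:\sH\to\sG$ is a family of bounded operators
$\alpha(z):\sH_z\to\sG_z$. It is a \emph{$C^1$-field} when all the maps
$\alpha_{y,x}:=\rho_y\alpha\psi_x^{-1}$ are $*$-strongly $C^1$ on their domains.
In that case it is continuous on the total space. A \emph{morphism} is a
$C^1$-field with
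\[
\sup_{x,y,z}\big(\|\alpha_{y,x}(z)\|+|d\alpha_{y,x}|(z)\big)<\infty .
\]
A \emph{$C^1$-section} of $\sH$ is a $C^1$-field $s:\triv\cc\to\sH$, that is, a
section for which all the maps $\psi_xs$ are $C^1$. It belongs to $\Ga(\sH)$ when
\[
\sup_{x\,:\,z\in U_x}\big(\|s(z)\|+|d(\psi_xs)|(z)\big)\to0
\qquad\text{as }z\to\infty .
\]
\end{dfn}

Here $z\to\infty$ means that $z$ leaves every compact set. In particular,
$\Ga(\triv\cc)$ is the algebra $C_0^1(M)$.

\subsection{The pointwise connection}

\begin{dfn}\label{d:conn}
For a $C^1$-field $\alpha:\sH\to\sG$ and $v\in T_zM$, define
\[
\nabla_v\alpha:=\rho_z(z)^*\,(\partial_v\alpha_{z,z})\,\psi_z(z):\sH_z\to\sG_z,
\]
and put
\[
|\alpha|_1(z):=\sup_{v\in T_zM,\ |v|\le1}
\max\big\{\|\alpha(z)\|,\|\nabla_v\alpha\|\big\},
\qquad
\|\alpha\|_1:=\sup_{z\in M}|\alpha|_1(z).
\]
\end{dfn}

No regularity of $\nabla_v\alpha$ in $z$ is claimed or used. For fields between
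trivial bundles, $\nabla_v=\partial_v$.

\begin{lemma}\label{l:conn}
\begin{enumerate}
\item A field $\alpha$ is $C^1$ as soon as $\alpha_{z,z}$ is $*$-strongly $C^1$
near $z$ for every $z\in M$.
\item Products and adjoints of $C^1$-fields are $C^1$-fields, and
\begin{equation}\label{eq:leib}
|\beta\alpha|_1\le2\,|\beta|_1\,|\alpha|_1,\qquad|\alpha^*|_1=|\alpha|_1 .
\end{equation}
\item A $C^1$-field $\alpha$ is a morphism if and only if $\|\alpha\|_1<\infty$.
A $C^1$-section $s$ lies in $\Ga(\sH)$ if and only if $|s|_1(z)\to0$ as
$z\to\infty$, and then $\|s\|_1<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point $z$ in the domain of $\alpha_{y,x}$ we have
$\alpha_{y,x}=\sigma_{y,z}\,\alpha_{z,z}\,\tau_{z,x}$. This proves (1). Since the
outer factors are unitary, the product rule gives
\begin{equation}\label{eq:comp}
\big|\,|d\alpha_{y,x}|(z)-|d\alpha_{z,z}|(z)\,\big|
\le(C_\sH+C_\sG)\,\|\alpha(z)\| .
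\end{equation}
Both equivalences in (3) follow. Keeping $x$ and $y$ fixed in \eqref{eq:comp}, we
also see that $|\alpha|_1$ is locally bounded, which gives the last claim in (3).

Finally, $(\beta\alpha)_{z,z}=\beta_{z,z}\alpha_{z,z}$ and
$(\alpha^*)_{z,z}=(\alpha_{z,z})^*$ near $z$. So these fields are $C^1$ by (1), with
$\nabla_v(\beta\alpha)=(\nabla_v\beta)\alpha(z)+\beta(z)\nabla_v\alpha$ and
$\nabla_v(\alpha^*)=(\nabla_v\alpha)^*$. This proves (2).
\end{proof}

In particular, products and adjoints of morphisms are morphisms.

\begin{lemma}\label{l:cut}
Let $f:M\to[0,1]$ be smooth, with support in $U_x$ and $|df|\le B$. Then
$f\psi_x$, extended by zero, is a morphism $\sH\to\triv H$ with
$\|f\psi_x\|_1\le1+B+C_\sH$.
\end{lemma}
\begin{proof}
The map $(f\psi_x)_{z,z}$ equals $f\tau_{x,z}$ near $z$ if $z\in U_x$, and it
vanishes near $z$ otherwise.
\end{proof}

\section{Operator $*$-modules}\label{s:mod}

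\subsection{Definitions}
An \emph{operator space} is a Banach space $X$ with norms on the finite matrices
over $X$ such that $\|\lambda\xi\mu\|\le\|\lambda\|\|\xi\|\|\mu\|$ for scalar
matrices $\lambda,\mu$, and $\|\xi\oplus\eta\|=\max\{\|\xi\|,\|\eta\|\}$. A map of
one or two variables is \emph{completely bounded} when it is bounded on matrices,
with a bound independent of their size. Linear maps are extended to matrices
entrywise and products by matrix multiplication. An involution $\dagger$ and a
pairing $\inn{\cdot,\cdot}$ are extended by $(a^\dagger)_{ij}=(a_{ji})^\dagger$
and $\inn{\xi,\eta}_{ij}=\sum_k\inn{\xi_{ki},\eta_{kj}}$. An \emph{operator
$*$-algebra} is an operator space $A$ which is a $*$-algebra with completely
bounded product and involution.

\begin{dfn}
A \emph{hermitian operator module} over $A$ is an operator space $X$ with a
completely bounded right $A$-action and a completely bounded pairing
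$X\times X\to A$. The pairing is linear and $A$-linear in the second variable, and
$\inn{\xi,\eta}^\dagger=\inn{\eta,\xi}$.

A \emph{morphism} is a completely bounded module map $T:X\to Y$ admitting a
completely bounded module map $T^*:Y\to X$ with
$\inn{T\xi,\eta}=\inn{\xi,T^*\eta}$. It is \emph{unitary} when $T^*=T^{-1}$.
\end{dfn}

The \emph{standard module} $A^\infty$ is the completion of the finitely supported
columns over $A$, with pairing $\inn{\xi,\eta}=\sum_k\xi_k^\dagger\eta_k$. A
matrix of such columns is normed as the matrix over $A$ obtained by writing out
each of its entries as a column.

\begin{dfn}
An \emph{operator $*$-module} over $A$ is a hermitian operator module which is
unitarily isomorphic to $QA^\infty$ for some morphism $Q=Q^*=Q^2$ of $A^\infty$.
The morphisms are those of hermitian operator modules.
\end{dfn}

From now on $A:=C_0^1(M)$, with complex conjugation as involution. In \cite{Kaa},
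a matrix $f$ over $A$ has the norm $\sup_z(\|f(z)\|^2+\|df(z)\|^2)^{1/2}$. By
\eqref{eq:conv} this lies between $\|f\|_1$ and $\sqrt{N+1}\,\|f\|_1$, whatever
the size of $f$. The two norms thus define the same category of operator
$*$-modules, and we use $\|\cdot\|_1$.

\subsection{Modules of sections}
An $n\times n$ matrix $s$ over $\Ga(\sH)$ is a $C^1$-field
$\triv{\cc^n}\to\sH^n$, and we give it the norm $\|s\|_1$.

\begin{prop}\label{p:functor}
With these norms and the pairing $\inn{s,t}:=s^*t$, the space $\Ga(\sH)$ is a
hermitian operator module over $A$. Every morphism $\alpha:\sH\to\sG$ induces a
morphism $\Ga(\alpha):s\mapsto\alpha s$, with adjoint $\Ga(\alpha^*)$.
\end{prop}
\begin{proof}
The two conditions on matrix norms hold because $\|s\|_1$ is a supremum of
operator norms of the matrices $s(z)$ and $\nabla_vs$. Let $\{s_k\}$ be a Cauchy
sequence in $\Ga(\sH)$. By \eqref{eq:comp}, the maps $\psi_xs_k$ converge uniformly
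on $U_x$ together with their derivatives. The limit is therefore a $C^1$-section
$s$, and $\nabla_vs_k\to\nabla_vs$ for every $v$. Hence $\|s-s_k\|_1\to0$ and
$s\in\Ga(\sH)$.

On matrices, the action, the pairing and the map $\Ga(\alpha)$ are the products
of fields $sf$, $s^*t$ and $\alpha^{\oplus n}s$, where
$\|\alpha^{\oplus n}\|_1=\|\alpha\|_1$. By \eqref{eq:leib}, these products vanish at
infinity and all three operations are completely bounded. The algebraic
identities hold fiber by fiber.
\end{proof}

For $\sH=\triv\cc$ this also confirms that $A$ is an operator $*$-algebra.

\begin{prop}\label{p:standard}
The standard module $A^\infty$ is $\Ga(\triv{\ell^2})$.
\end{prop}
\begin{proof}
The finitely supported columns over $A$ form a submodule of $\Ga(\triv{\ell^2})$,
on which the two pairings and the two families of matrix norms agree. It remains
to see that this submodule is dense. Let $s\in\Ga(\triv{\ell^2})$ and let $p_n$ be
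the projection onto the first $n$ coordinates. The functions
$z\mapsto\|(1-p_n)s(z)\|$ on $M$ and $v\mapsto\|(1-p_n)\partial_vs\|$ on
$\{v\in TM:|v|\le1\}$ are continuous and vanish at infinity. They decrease
pointwise to zero as $n\to\infty$, so $\|s-p_ns\|_1\to0$ by Dini's theorem.
\end{proof}

\subsection{Morphisms of modules of sections}

\begin{thm}\label{t:full}
Every morphism $T:\Ga(\sH)\to\Ga(\sG)$ equals $\Ga(\alpha)$ for exactly one
morphism of bundles $\alpha:\sH\to\sG$.
\end{thm}
\begin{proof}
Take the functions $b_x$ of Lemma~\ref{l:bump} for the radius of $\sH$. For
$x\in M$ and $\xi\in H$, put
\[
s_{x,\xi}:=(b_x\psi_x)^*\xi\in\Ga(\sH).
\]
By Lemma~\ref{l:cut} and \eqref{eq:leib}, $\|s_{x,\xi}\|_1\le c\|\xi\|$ with
$c:=2(1+B+C_\sH)$. Moreover $\psi_xs_{x,\xi}=\xi$ on a neighborhood of $x$ which
does not depend on $\xi$. In particular, evaluation at $x$ maps $\Ga(\sH)$ onto
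$\sH_x$. The same holds for $\sG$.

The identity $\inn{(Ts)(x),t(x)}=\inn{s(x),(T^*t)(x)}$ now shows that $(Ts)(x)$
depends only on $s(x)$, and $(T^*t)(x)$ only on $t(x)$. The resulting linear maps
$\sH_x\to\sG_x$ and $\sG_x\to\sH_x$ are adjoint to each other, hence bounded by
the closed graph theorem. So there is a unique field $\alpha$ with $Ts=\alpha s$
for all $s$, and it satisfies $T^*t=\alpha^*t$ for all $t$.

On a neighborhood of $x$ independent of $\xi$ we have
\[
\alpha_{x,x}\,\xi=\rho_x\,Ts_{x,\xi}.
\]
Thus $\alpha_{x,x}$ is strongly $C^1$ near $x$. The same argument applies to
$T^*$, so $\alpha$ is a $C^1$-field by Lemma~\ref{l:conn}(1). Evaluating the last
identity and its derivative at $x$, we get
\[
\max\big\{\|\alpha_{x,x}(x)\xi\|,\|(\partial_v\alpha_{x,x})\xi\|\big\}
\le|Ts_{x,\xi}|_1(x)\le c\,\|T\|\,\|\xi\|
\]
for $v\in T_xM$ with $|v|\le1$. Hence $\|\alpha\|_1\le c\|T\|$, and $\alpha$ is a
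morphism by Lemma~\ref{l:conn}(3).
\end{proof}

\section{Stabilization}\label{s:stab}

In this section $\sH$ is a fixed bundle of radius $r$ with model fiber $H$.

\begin{lemma}\label{l:isom}
Let $V:\sH\to\triv{\ell^2}$ be a morphism with $V^*V=1$. Then $\Ga(V)$ is a
unitary isomorphism from $\Ga(\sH)$ onto $QA^\infty$, where $Q:=\Ga(VV^*)$.
\end{lemma}
\begin{proof}
By Propositions~\ref{p:functor} and~\ref{p:standard}, $Q$ is a morphism of
$A^\infty$ with $Q=Q^*=Q^2$. The map $\Ga(V)$ takes values in $QA^\infty$, and the
restriction of $\Ga(V^*)$ to $QA^\infty$ is both its adjoint and its inverse.
\end{proof}

\begin{thm}\label{t:stab}
There is a morphism $V:\sH\to\triv{\ell^2}$ with $V^*V=1$. Consequently
$\Ga(\sH)$ is an operator $*$-module over $A$.
\end{thm}
\begin{proof}
Take any bounded partition $\{f_i\}_{i\in I}$ of radius $r$ and form the column
\[
V:=(f_i\psi_{x_i})_{i\in I}:\sH\to\triv{\ell^2(I,H)} .
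\]
Then $V^*V=\sum_if_i^2=1$. Near each point at most $K$ entries are non-zero. So
$V$ is a $C^1$-field with $\|V\|_1\le\sqrt K\sup_i\|f_i\psi_{x_i}\|_1$, and this is
finite by Lemma~\ref{l:cut}. Now embed $\ell^2(I,H)$ isometrically in $\ell^2$ and
apply Lemma~\ref{l:isom}.
\end{proof}

\begin{remark}\label{r:same}
In \cite[Section 4]{Kaa}, a matrix $s$ of sections is given the norm of its image
under $\Ga(V)$ in the standard module. Here $V$ is the above column, and the $f_i$
are the square roots of the partition of unity chosen there. By
Lemma~\ref{l:isom}, the identity of $\Ga(\sH)$ is a unitary isomorphism between
that structure and ours, for every such choice. The functor $\Ga$ of this paper is
thus the functor of \cite{Kaa}.
\end{remark}

\section{Images of projections}\label{s:image}

In this section $P$ is a morphism of $\triv{\ell^2}$ with $P=P^*=P^2$. Choose
$L>0$ with $|dP|\le L$ and an admissible radius $r\le1/(2L)$, and put
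$U_x:=U_{x,r}$.

\begin{lemma}\label{l:sym}
For each $x\in M$ there is a strongly $C^1$ map $S_x:U_x\to\sL(\ell^2)$, with
values in the selfadjoint unitaries, such that
\[
S_x(z)P(z)=P(x)S_x(z)\qquad\text{and}\qquad|dS_x|(z)\le2L
\]
for all $z\in U_x$.
\end{lemma}
\begin{proof}
On $U_x$, put $D:=P-P(x)$ and $E:=P+P(x)-1$. Integration along the geodesics from
$x$ gives $\|D\|\le Lr\le1/2$. Multiplying out,
\[
E^2=1-D^2,\qquad EP=P(x)E,\qquad PE=EP(x).
\]
Thus $E$ is selfadjoint and invertible, $\|E\|\le1$, and $E^2$ commutes with $P$.
It follows that $S_x:=E(E^2)^{-1/2}$ is a selfadjoint unitary with
$S_xP=P(x)S_x$.

Now $S_x=E\,g(D)$, where $g(t):=(1-t^2)^{-1/2}=\sum_{n\ge0}c_nt^{2n}$ and all
$c_n\ge0$. The product rule gives $|d(D^{2n})|\le2n\,(1/2)^{2n-1}L$. The series for
$g(D)$ therefore converges uniformly together with its derivative. So $g(D)$ is
strongly $C^1$, with $\|g(D)\|\le g(1/2)$ and $|d(g(D))|\le g'(1/2)L$. Since
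$|dE|\le L$, we conclude that
\[
|dS_x|\le\big(g(1/2)+g'(1/2)\big)L=\frac{10}{3\sqrt3}\,L\le2L. \qedhere
\]
\end{proof}

\begin{thm}\label{t:image}
There are a bundle $\sH$ and a morphism $V:\sH\to\triv{\ell^2}$ with $V^*V=1$ and
$VV^*=P$.
\end{thm}
\begin{proof}
Let $\sH:=\{(z,\xi)\in M\times\ell^2:P(z)\xi=\xi\}$, with the subspace topology.
By Lemma~\ref{l:sym} the Hilbert dimension of $P(x)\ell^2$ is locally constant in
$x$, hence constant. We may thus choose a Hilbert space $H$ and isometries
$u_x:H\to\ell^2$ with range $P(x)\ell^2$. For $z\in U_x$, define
\[
\psi_x(z,\xi):=(z,u_x^*S_x(z)\xi).
\]
This is a fiberwise unitary homeomorphism onto $U_x\times H$, with inverse
$(z,\eta)\mapsto(z,S_x(z)u_x\eta)$. The transition maps
$\tau_{x,y}=u_x^*S_xS_yu_y$ are strongly $C^1$ with $|d\tau_{x,y}|\le4L$. So $\sH$
is a bundle.

Let $V:\sH\to\triv{\ell^2}$ be the inclusion. Then $V^*V=1$ and $VV^*=P$. The maps
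$V_{y,x}=S_xu_x$ are $*$-strongly $C^1$, with norm at most $1$ and derivative at
most $2L$. Hence $V$ is a morphism.
\end{proof}

\section{The Serre-Swan theorem}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:functor} and Theorem~\ref{t:stab}, $\Ga$ is a functor from
bundles to operator $*$-modules over $A$. It is fully faithful by
Theorem~\ref{t:full}.

Let $X$ be an operator $*$-module, unitarily isomorphic to $QA^\infty$. By
Proposition~\ref{p:standard} and Theorem~\ref{t:full}, $Q=\Ga(P)$ for a unique
morphism $P$ of $\triv{\ell^2}$, and uniqueness gives $P=P^*=P^2$. Take $\sH$ and
$V$ as in Theorem~\ref{t:image}. By Lemma~\ref{l:isom}, $\Ga(\sH)$ is unitarily
isomorphic to $QA^\infty$, and hence to $X$.

Thus $\Ga$ is fully faithful and essentially surjective. Such a functor is an
equivalence of categories, see \cite[Section IV.4, Theorem 1]{Mac}.
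\end{proof}

\begin{remark}
The argument proves slightly more than was stated.

First, the bound on the derivative of $\exp_x^{-1}$ was never used, so it may be
omitted from Definition~\ref{d:geom}.

Secondly, the proof of Theorem~\ref{t:full} only needs $T$ to be a bounded linear
map with an adjoint. Boundedness is automatic by the closed graph theorem: if
$s_k\to0$ and $Ts_k\to t_0$, then $\inn{t_0,t}=\lim_k\inn{s_k,T^*t}=0$ for all $t$,
so $t_0=0$. Hence every linear map between operator $*$-modules over $C^1_0(M)$
which has an adjoint is completely bounded, and is a morphism.
\end{remark}

\end{document}
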